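\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\cE{\mathcal{E}}
\def\lr{\leftrightarrow}
\def\trel{t_{\mathrm{rel}}}
\def\tmix{t_{\mathrm{mix}}}
\def\tint{\tau_{\mathrm{int}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Swendsen--Wang dynamics in the plane]{The Swendsen--Wang dynamics in the plane: Slow modes beyond the Li--Sokal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
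We study the Swendsen--Wang dynamics for the critical Ising model on the $L\times L$ torus. Li and Sokal proved in 1989 that its relaxation time is at least a multiple of the specific heat, which is of order $\log L$, and it has remained open whether this order is correct. We show that it is not: the relaxation time and the integrated autocorrelation time of the energy are both at least $c(\log L)^2$. The bound on the relaxation time holds for all boundary conditions and extends to nearby temperatures. We also obtain lower bounds of order $(\log L)^3$ for the $L^2$ mixing time at criticality and for the total variation mixing time slightly above the critical temperature. The proof treats the spins as a random coloring of FK clusters and uses arm estimates to show that recoloring acts almost independently on different scales.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

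\subsection{Recoloring FK percolation clusters}

This paper is about the Markov chain which alternates between the two layers of the Edwards--Sokal coupling \cite{SW87,ES88}. Let $G=(V,E)$ be a finite graph and $\beta>0$. The Ising measure $\mu$ on $\{\pm1\}^V$ has weights proportional to $e^{\beta H(\sigma)}$, where $H(\sigma)=\sum_{xy\in E}\sigma_x\sigma_y$ will be called the energy. In one step of the \emph{Swendsen--Wang dynamics}, each edge whose endpoints have equal spins is opened independently with probability $p=1-e^{-2\beta}$, and each resulting cluster is then recolored with an independent uniform sign. The transition matrix $P$ is reversible with respect to $\mu$, and its eigenvalues satisfy $1=\lambda_0>\lambda_1\ge\lambda_2\ge\dots\ge0$. The \emph{relaxation time} and the \emph{integrated autocorrelation time} of an observable $g$ are
\[
\trel=\frac1{1-\lambda_1}\;,\qquad \tint(g)=\frac12+\sum_{t\ge1}\frac{\Cov(g,P^tg)}{\Var(g)}\;.
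\]
Our main example is the torus $\T_L=(\Z/L\Z)^2$ at the critical point $\beta_c=\frac12\log(1+\sqrt2)$.

Let us first recall the lower bound of Li and Sokal \cite{LS89} in this example. Its proof has three parts: (i) In equilibrium, one step changes the energy by $O(L)$. (ii) The energy fluctuates by an amount of order $L\sqrt{\log L}$. (iii) By reversibility, it takes at least the square of the ratio of these two quantities for the energy to decorrelate. Hence $\trel$ and $\tint(H)$ are at least a multiple of the specific heat $C_H=L^{-2}\Var(H)\asymp\log L$.

Whether this bound is sharp has been examined in a long series of numerical works. Growth of order $\log L$ was proposed in \cite{HB90,BC91} and was fitted to relaxation data in \cite{DZW06}. The simulations of Salas and Sokal, reviewed in \cite{Sal01}, instead suggest that $\tint(H)/C_H$ diverges, logarithmically or as a small power of $L$; see also \cite{DGM07}. As far as we know, no rigorous lower bound of larger order than $\log L$ was available.

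\medskip

We improve the bound by using many observables at once. For $v=(1,1)$ and dyadic $r$, consider
\[
F_r=r^{-3/4}\sum_x\sigma_x\sigma_{x+rv}\;.
\]
The three parts of the argument then change as follows.

(i) One step changes each $F_r$ by $O(L)$, and these changes are almost uncorrelated for different $r$. This step is similar in spirit to the approach of K\"ohler-Schindler and Lehmkuehler \cite{KL} to the fuzzy Potts model. They condition on the Fortuin--Kasteleyn (FK) percolation rather than on the colors, so that questions about the coloring become questions about FK arm events, and they show that the coloring seen at a large scale is decided by the large clusters. We prove a quantitative second moment version of this principle: the change of $F_r$ is caused mostly by pairs of clusters of size about $r$.

(ii) For $r$ up to a small power of $L$, the covariance of $F_r$ with the energy is at least of order $L^2\log L$. Thus every $F_r$ detects the slow fluctuations of the energy as well as $H$ itself does.

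(iii) We add up $K\asymp\log L$ of these observables. The covariance with the energy is multiplied by $K$, but the change in one step is multiplied only by $\sqrt K$. This gains a factor $K$ over the Li--Sokal bound.

\medskip

The outcome is our main result.

\begin{thm}\label{thm:main}
There exists $c>0$ such that for all $L\ge3$, the Swendsen--Wang dynamics on $\T_L$ at $\beta=\beta_c$ satisfies
\[
\trel\ge\tint(H)\ge c(\log L)^2\;.
\]
In particular $\tint(H)/C_H\to\infty$ as $L\to\infty$, so the Li--Sokal bound is not sharp.
\end{thm}

The bound on the relaxation time is local. Write $\Lambda_L=[-L,L]^2\cap\Z^2$, also for the induced subgraph of $\Z^2$. We say that a finite graph $G$ \emph{contains} $\Lambda_L$ if $\Lambda_L$ is a subgraph of $G$ and every edge of $G$ with an endpoint in $\Lambda_{L-1}$ is an edge of $\Lambda_L$. This covers free, wired and periodic boundary conditions.

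\begin{thm}\label{thm:local}
There exists $c>0$ with the following property. Suppose that $G$ contains $\Lambda_L$, that $\beta>0$, and that $\xi:=\min\{L,|\beta-\beta_c|^{-1}\}\ge2$. Then $\trel\ge c(\log\xi)^2$.
\end{thm}

Since there are many slow observables at different locations, one can gain a further logarithm for mixing times. Let
\begin{align*}
\tmix&=\min\{t\colon \max_\sigma\|P^t(\sigma,\cdot)-\mu\|_{\mathrm{TV}}\le1/4\}\;,\\
t_2&=\min\{t\colon\max_\sigma\|P^t(\sigma,\cdot)/\mu-1\|_{L^2(\mu)}\le1\}\;.
\end{align*}

\begin{thm}\label{thm:mixing}
Consider the Swendsen--Wang dynamics on $\T_L$.
\begin{enumerate}
\item[(a)] There exists $c>0$ such that at $\beta=\beta_c$ we have $t_2\ge c(\log L)^3$ for all large $L$.
\item[(b)] For each $a\in(0,1)$ there exists $c_a>0$ such that at $\beta=\beta_c-L^{-a}$ we have $\tmix\ge c_a(\log L)^3$ for all large $L$.
\end{enumerate}
\end{thm}

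\begin{remark}
We prove no upper bounds. In \cite{Sal01}, three possibilities are listed for the ratio $\tint(H)/C_H$: it is bounded, it grows like a power of $\log L$, or it grows like a power of $L$. Theorem \ref{thm:main} excludes the first and does not decide between the other two. For $\tmix$ exactly at $\beta_c$, we obtain only the lower bound of order $(\log L)^2$ implied by Theorem \ref{thm:main}.
\end{remark}

\subsection{The dynamics at different temperatures}

We now place these results among what is known in the plane.
\begin{itemize}
\item For fixed $\beta<\beta_c$, the relaxation time in boxes is bounded and the mixing time has order $\log L$ \cite{BCP22}. By Theorem \ref{thm:local}, the bound on the relaxation time must diverge at least like $\log^2(\beta_c-\beta)$ as $\beta\uparrow\beta_c$.
\item At $\beta=\beta_c$, polynomial upper bounds follow from \cite{LS12,Ull12}. Polynomial bounds hold in fact on every graph and at every temperature \cite{GJ18}; see \cite{FGZ26} for recent progress on the related single-edge dynamics.
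\end{itemize}
The static fact behind our result is that FK clusters touch each other too rarely to account for the influence of the temperature. The four-arm exponent is $35/24$, while the energy has scaling dimension $1$. This discrepancy was observed by Duminil-Copin, Garban and Pete \cite{DGP14} and was established for all cluster weights $q\in(1,4]$ by Duminil-Copin and Manolescu \cite{DM22}. That the temperature can be detected by mesoscopic observables is also central to the work of Garban and Kupiainen \cite{GK25} on near-critical scaling limits. The exponent $3/4$ in $F_r$ is the one in the classical expansion of a product of two spins in terms of the energy \cite{Kad69}.

There is a heuristic reason to believe that $(\log L)^2$ is the true order of $\trel$. Each dyadic scale stores an energy fluctuation of order $L$. A step of the dynamics exchanges energy between neighboring scales, but dissipates it only at the lattice scale. Energy stored at scale $L$ must therefore diffuse through $\log L$ scales before it disappears. This picture is not used in the proofs.

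\subsection{Overview}

The paper is organized along the three parts described above.
\begin{itemize}
\item Section \ref{sec:background} states the known results that we use and proves a simple locality lemma.
\item In Section \ref{sec:recolor}, we bound the effect of one recoloring on the observables $F_r$ by means of FK arm events.
\item In Section \ref{sec:response}, we bound their covariance with the energy from below. This relies on reflection positivity and on a classical formula for spins on a diagonal, whose derivation is recalled in Appendix \ref{sec:app}.
\item In Section \ref{sec:combine}, the two estimates are combined to prove Theorems \ref{thm:main}, \ref{thm:local} and \ref{thm:mixing}.
\end{itemize}

\medskip

{\bf Notation.} We write $f\lesssim g$ if $f\le Cg$ for a universal constant $C$, and $f\asymp g$ if also $g\lesssim f$. Distances are measured in the supremum norm $|\cdot|$. We set $\Lambda_n(x)=x+\Lambda_n$ and $\partial\Lambda_n=\Lambda_n\setminus\Lambda_{n-1}$, and non-integer radii are rounded down. For an edge $e=xy$ we let $\sigma_e=\sigma_x\sigma_y$. Finally,
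\[
O_{x,r}=\sigma_x\sigma_{x+rv}\;,\qquad O_r=O_{0,r}\;,\qquad \varepsilon_z=\sigma_z\sigma_{z+(1,0)}\;.
\]

\section{Background}\label{sec:background}

\subsection{FK percolation}

We refer to \cite{Gri06} for the basic theory. The FK measure $\phi$ on $G$ gives $\omega\in\{0,1\}^E$ a weight proportional to $(p/(1-p))^{|\omega|}2^{k(\omega)}$, where $|\omega|$ is the number of open edges and $k(\omega)$ is the number of clusters. We will use the FKG inequality, the domain Markov property and the comparison of boundary conditions. We write $\phi^\zeta_{\Lambda_n}$ for the \emph{critical} measure on $\Lambda_n$ with boundary condition $\zeta$, where $\zeta=0$ is free and $\zeta=1$ is wired.

In the Edwards--Sokal coupling of $\sigma\sim\mu$ and $\omega\sim\phi$, the two conditional laws are the two halves of a Swendsen--Wang step. In particular,
\begin{equation}\label{eq:ES}
\E[\sigma_x\sigma_y\mid\omega]=1_{x\lr y}\;,\qquad \E[\omega_e\mid\sigma]=\tfrac p2(1+\sigma_e)\;,
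\end{equation}
and the variables $\omega_e$ are independent given $\sigma$.

Let $A_4(m,n)$ be the event that the annulus $\Lambda_n\setminus\Lambda_{m-1}$ contains two open crossings from its inner to its outer boundary which are not connected within the annulus. By planar duality, it implies the alternating four-arm event.

\begin{thm}[\cite{DHN11,HS13,CDH16,DM22}]\label{thm:arms}
There exists $\alpha\in(1,5/4]$ such that, uniformly in $\zeta$, $n\ge1$ and $1\le m\le n/2$,
\[
\phi^\zeta_{\Lambda_n}(0\lr\partial\Lambda_n)\lesssim n^{-1/8}\;,\qquad
\phi^\zeta_{\Lambda_n}(A_4(m,n/2))\lesssim(m/n)^\alpha\;.
\]
\end{thm}

Let us indicate where these bounds come from. The first one is in \cite{DHN11}, as is the mixing property which reduces the second one to infinite volume. Let $\Delta(n)=\phi^1_{\Lambda_n}(\omega_e)-\phi^0_{\Lambda_n}(\omega_e)$ for an edge $e$ at the origin, and let $\pi_4(n)$ be the alternating four-arm probability. By \cite[Theorem 1.6 (ii), (iv)]{DM22}, there is $\delta>0$ such that $\pi_4(n)/\pi_4(m)\lesssim(m/n)^\delta\Delta(n)/\Delta(m)$. By \cite{HS13} we have $\Delta(n)\asymp1/n$, and by the quasi-multiplicativity in \cite{CDH16} the left-hand side is comparable to the four-arm probability from $m$ to $n$. We may thus take $\alpha=\min\{1+\delta,5/4\}$. The exact exponent $35/24$ is computed in \cite{Wu18}, but we only need that $\alpha>1$.

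We will often use the following consequence of the domain Markov property. If several events depend on disjoint boxes, then the probability of their intersection is at most the product of their largest probabilities over all boundary conditions. For example, boxes of radius $|x-y|/3$ around $x$ and $y$ give, at $\beta_c$,
\begin{equation}\label{eq:two-point}
\langle\sigma_x\sigma_y\rangle=\phi(x\lr y)\lesssim(1+|x-y|)^{-1/4}\;.
\end{equation}
This is valid for all $x,y\in\T_L$, and for $x,y\in\Lambda_{L/2}$ if $G$ contains $\Lambda_L$.

\subsection{The Ising model}

We write $\langle\cdot\rangle$ for Ising expectations. A subscript $\Z^2$ refers to the unique Gibbs measure at $\beta_c$, which is the limit of the measures in free boxes. By Griffiths' inequality, products of spins have non-negative covariances.

We need three classical consequences of the exact solution. The first is the decay of energy correlations \cite{Hec67} (see also \cite{DM22}): for edges $e,e'$ of $\Z^2$,
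\begin{equation}\label{eq:energy}
\Cov_{\Z^2}(\sigma_e,\sigma_{e'})\asymp(1+\dist(e,e'))^{-2}\;.
\end{equation}
The second is the size of the specific heat \cite{FF69}: on $\T_L$ at $\beta_c$,
\begin{equation}\label{eq:heat}
\Var(H)\asymp L^2\log L\;.
\end{equation}
The third concerns the variables $\eta_j=\sigma_{jv}\sigma_{(j+1)v}$ on the diagonal. For finite $S\subset\Z$,
\begin{equation}\label{eq:cauchy}
\Big\langle\prod_{j\in S}\eta_j\Big\rangle_{\Z^2}=\Big(\frac2\pi\Big)^{|S|}\prod_{j,l\in S\colon j<l}\Big(1-\frac1{4(l-j)^2}\Big)^{-1}\;.
\end{equation}
This is usually stated when $S$ is an interval \cite{MW73}, so we derive the general case in Appendix \ref{sec:app}. Together with Wallis' product $\prod_{l\ge1}(1-1/(4l^2))=2/\pi$, it gives
\begin{equation}\label{eq:dr}
d_r:=\langle O_r\rangle_{\Z^2}=\prod_{l\ge1}\Big(1-\frac1{4l^2}\Big)^{\min\{l,r\}}\asymp r^{-1/4}\;.
\end{equation}

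Two further facts are used only for Theorem \ref{thm:mixing}. If $g$ and $h$ are functions of the spins in $A$ and $B$ respectively, then
\begin{equation}\label{eq:newman}
|\Cov(g,h)|\le\|g\|_\infty\|h\|_\infty\sum_{x\in A,\,y\in B}\langle\sigma_x\sigma_y\rangle\;.
\end{equation}
As in \cite{New80}, this is the FKG inequality for the increasing functions $\|g\|_\infty\sum_{x\in A}\sigma_x\pm g$ and $\|h\|_\infty\sum_{y\in B}\sigma_y\pm h$. Moreover, on $\T_L$ with $\beta<\beta_c$ and $1\le\ell<L/2-1$,
\begin{equation}\label{eq:subcritical}
\langle\sigma_x\sigma_y\rangle\le8\ell\,e^{-4(\beta_c-\beta)\ell}\quad\text{whenever }|x-y|>\ell\;.
\end{equation}
Indeed, by the inequalities of Simon--Lieb \cite{Lie80}, Griffiths and Messager--Miracle-Sol\'e \cite{MM77}, the left-hand side is at most $8\ell$ times the infinite-volume correlation $\langle\sigma_0\sigma_{(\ell,0)}\rangle$ at $\beta$. By supermultiplicativity, this correlation is at most $e^{-m\ell}$, where $m=-\log\tanh\beta-2\beta\ge4(\beta_c-\beta)$ is the inverse correlation length \cite{MW73}.

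\subsection{The Dirichlet form}

Since $Pf=\E[\E[f\mid\omega]\mid\sigma]$, the Dirichlet form of the dynamics is
\begin{equation}\label{eq:dirichlet}
\cE(f,g):=\langle f\cdot(1-P)g\rangle=\E\big[\Cov(f,g\mid\omega)\big]\;,\qquad \cE(f):=\cE(f,f)\;.
\end{equation}
We have $\trel=\max_f\Var(f)/\cE(f)\ge\tint(g)$ for every non-constant $g$. If $\langle g\rangle=0$, then $\langle g\cdot(1-P)^{-1}g\rangle\le2\tint(g)\Var(g)$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:variational}
\tint(g)\ge\frac{\Cov(f,g)^2}{2\,\cE(f)\Var(g)}\;.
\end{equation}
The Li--Sokal bound corresponds to $f=g=H$. We also note that if $\langle u\rangle=0$ and $\langle u^2\rangle=1$, then Jensen's inequality for the spectral measure of $u$ yields
\begin{equation}\label{eq:jensen}
\langle u\cdot P^tu\rangle\ge(1-\cE(u))^t\;.
\end{equation}

For products of two spins, \eqref{eq:dirichlet} is a percolation probability. Define
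\[
T(x,y;x',y')=\phi(x\lr x',\ y\lr y',\ x\not\lr y)\;.
\]
Given $\omega$, the product $\sigma_x\sigma_y$ equals $1$ if $x\lr y$, and is otherwise the product of the independent signs of two clusters. Two such products are conditionally correlated only if they involve the same pair of distinct clusters, in which case they are equal. Hence
\begin{equation}\label{eq:pairs}
\cE(\sigma_x\sigma_y,\sigma_{x'}\sigma_{y'})=T(x,y;x',y')+T(x,y;y',x')\;.
\end{equation}

The next lemma lets us change the graph and the temperature. Its error term is crude, but it will only be applied in boxes whose size is a small power of $M$.

\begin{lemma}\label{lem:local}
Let $M\ge2$ and $x,y,x',y'\in\Lambda_{M/2}$. Among all pairs $(G,\beta)$ such that $G$ contains $\Lambda_M$ and $|\beta-\beta_c|\le M^{-3}$, each of the quantities
\[
\Cov(\sigma_x\sigma_y,\sigma_{x'}\sigma_{y'})\quad\text{and}\quad\cE(\sigma_x\sigma_y,\sigma_{x'}\sigma_{y'})
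\]
varies by $O(M^{-1/8})$. In particular, the first one is within $O(M^{-1/8})$ of its value in $\Z^2$ at $\beta_c$.
\end{lemma}

\begin{proof}
Both quantities are determined by the law of the partition of the four points into clusters. It suffices to show that this law is within $O(M^{-1/8})$, in total variation, of its law under $\phi^0_{\Lambda_M}$.

Condition on the edges outside $\Lambda_M$, which induces a boundary condition $\zeta$. Replacing $\beta$ by $\beta_c$ multiplies the probability of each configuration in $\Lambda_M$ by $\exp(O(M^2\cdot M^{-3}))$, so we may work with $\phi^\zeta_{\Lambda_M}$. Take an increasing coupling of $\phi^0_{\Lambda_M}$ and $\phi^\zeta_{\Lambda_M}$. If the partitions differ, then some pair $z,z'$ of our points is connected only in the second configuration (where the wirings of $\zeta$ may be used). This has probability at most
\[
\phi^1_{\Lambda_M}(z\lr z')-\phi^0_{\Lambda_M}(z\lr z')\le\phi^1_{\Lambda_M}(z\lr\partial\Lambda_M)\lesssim M^{-1/8}\;.
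\]
For the first inequality, condition on the cluster of the boundary and note that its complement carries a free measure, which is dominated by $\phi^0_{\Lambda_M}$. The second one is Theorem \ref{thm:arms}.
\end{proof}

\section{Recoloring: Arm events and the separation of scales}\label{sec:recolor}

In this section $\beta=\beta_c$ and $G$ contains $\Lambda_L$. For integers $n,r,K\ge1$ we define
\begin{equation}\label{eq:f}
F_r=r^{-3/4}\sum_{x\in\Lambda_n}O_{x,r}\;,\qquad f_{n,K}=\sum_{k=0}^{K-1}F_{2^k}\;.
\end{equation}
Our aim is to show that the terms of $f_{n,K}$ are almost orthogonal for the Dirichlet form.

\begin{prop}\label{prop:dirichlet}
Suppose that $n+2^K\le L/2$. For $1\le r\le s\le2^K$ we have
\[
0\le\cE(F_r,F_s)\lesssim n^2(r/s)^{\alpha-1}\;.
\]
Consequently $\cE(f_{n,K})\lesssim Kn^2$.
\end{prop}

By \eqref{eq:pairs}, we have to estimate the probability that two distinct clusters come close to each other in two places. Each of these places costs a four-arm event.

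\subsection{Two clusters at nearby points}

For $y\in\Lambda_m(x)$, let $B(x,y,m)$ be the event that $x$ and $y$ are both connected to $\partial\Lambda_m(x)$, but not to each other, by open paths inside $\Lambda_m(x)$.

\begin{lemma}\label{lem:pair}
If $|x-y|=r\ge1$ and $m\ge5r$, then uniformly in $\zeta$,
\[
\phi^\zeta_{\Lambda_m(x)}(B(x,y,m))\lesssim r^{-1/4}(r/m)^\alpha\;.
\]
\end{lemma}

\begin{proof}
On this event, $x$ and $y$ are connected to the boundaries of the disjoint boxes $\Lambda_{r/3}(x)$ and $\Lambda_{r/3}(y)$, and the translate of $A_4(2r,m/2)$ by $x$ occurs. The last event depends only on edges outside the two boxes. Given these edges, the two connections have probability $\lesssim r^{-1/4}$ by Theorem \ref{thm:arms}. The same theorem bounds the probability of the four-arm event.
\end{proof}

When two of the points are very close, we will use instead that
\begin{equation}\label{eq:product}
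T(x,y;x',y')\le\phi(x\lr x')\,\phi(y\lr y')\;.
\end{equation}
To see this, condition on the cluster of $x$. The rest of the configuration is an FK percolation on the complement of this cluster, and is dominated by $\phi$.

\subsection{Summing over the second pair}

\begin{lemma}\label{lem:sum}
Let $x,y\in\Lambda_{L/2}$ and $w\in\Z^2$, with $r=|x-y|$ and $s=|w|$ satisfying $1\le r\le s$. Then
\[
\sum_{x'}T(x,y;x',x'+w)\lesssim(rs)^{3/4}(r/s)^{\alpha-1}\;,
\]
where the sum is over all $x'$ such that $x'$ and $x'+w$ lie in $\Lambda_{L/2}$.
\end{lemma}

\begin{proof}
Write $y'=x'+w$ and $T=T(x,y;x',y')$. Let $d$ be the smaller and $D$ the larger of $|x-x'|$ and $|y-y'|$. By the triangle inequality,
\begin{equation}\label{eq:dD}
(s-r)/2\le D\le d+r+s\;.
\end{equation}
The number of points $x'$ with a given value of $d$ is $O(1+d)$. Since $T(x,y;x',y')=T(y,x;y',x')$, we may assume in each pointwise bound below that $d=|x-x'|$. All boxes that we use have their center in $\Lambda_{L/2}$ and radius at most $L/3$, so they lie in $\Lambda_L$. Note that the claimed bound equals $r^{\alpha-1/4}s^{7/4-\alpha}$.

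\emph{Step 1: $d\le20r$.} By \eqref{eq:product} and \eqref{eq:two-point}, we have $T\lesssim(1+d)^{-1/4}(1+D)^{-1/4}$. If $s\ge2r$, then $D\ge s/4$ by \eqref{eq:dD}, and these terms contribute
\[
\lesssim s^{-1/4}\sum_{d\le20r}(1+d)^{3/4}\lesssim r^{7/4}s^{-1/4}=(rs)^{3/4}(r/s)\;.
\]
If $s<2r$, we use $D\ge d$ and obtain the bound $\sum_{d\le20r}(1+d)^{1/2}\lesssim r^{3/2}$. Both bounds suffice because $\alpha\le2$.

\emph{Step 2: $20r<d\le20s$.} Here $D\ge s/4$. This follows from \eqref{eq:dD} if $s\ge2r$, and from $D\ge d$ otherwise. Consider the boxes
\[
\Lambda_{d/4}(x)\;,\qquad\Lambda_{d/100}(x')\;,\qquad\Lambda_{s/100}(y')\;.
\]
They are disjoint, because $|x-x'|=d$, $|x'-y'|=s\ge d/20$ and
\[
|x-y'|\ge D-r\ge\tfrac{19}{20}D>\tfrac d4+\tfrac s{100}\;.
\]
Also $y$ lies in the first box. On the event defining $T$, the event $B(x,y,d/4)$ therefore occurs, and $x'$ and $y'$ are connected to the boundaries of their boxes. By Lemma \ref{lem:pair} and Theorem \ref{thm:arms},
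\[
T\lesssim r^{-1/4}(r/d)^\alpha\,d^{-1/8}s^{-1/8}\;.
\]
Since $\alpha<15/8$, these terms contribute
\[
\lesssim r^{\alpha-1/4}s^{-1/8}\sum_{d\le20s}d^{7/8-\alpha}\lesssim r^{\alpha-1/4}s^{7/4-\alpha}\;.
\]

\emph{Step 3: $d>20s$.} The boxes $\Lambda_{d/4}(x)$ and $\Lambda_{d/4}(x')$ are disjoint and contain $y$ and $y'$ respectively. Both $B(x,y,d/4)$ and $B(x',y',d/4)$ must occur, so Lemma \ref{lem:pair} gives $T\lesssim(rs)^{\alpha-1/4}d^{-2\alpha}$. Since $\alpha>1$, these terms contribute
\[
\lesssim(rs)^{\alpha-1/4}\sum_{d>20s}d^{1-2\alpha}\lesssim r^{\alpha-1/4}s^{7/4-\alpha}\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dirichlet}]
Expand $\cE(F_r,F_s)$ using \eqref{eq:pairs}; all terms are non-negative. For each $x\in\Lambda_n$, apply Lemma \ref{lem:sum} with $y=x+rv$, once with $w=sv$ and once with $w=-sv$. This proves the first claim. It follows that
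\[
\cE(f_{n,K})\lesssim n^2\sum_{0\le k,l<K}2^{-(\alpha-1)|k-l|}\lesssim Kn^2\;.\qedhere
\]
\end{proof}

\section{Correlation with the energy via reflection positivity}\label{sec:response}

In this section, expectations are taken in $\Z^2$ at $\beta_c$ unless stated otherwise. We show that, seen from far away, $r^{-3/4}O_r$ is at least as strongly correlated with the energy as a single edge is, up to a constant that does not depend on $r$.

\begin{prop}\label{prop:response}
There exists $C_0<\infty$ such that for all $r\ge1$ and all $z=(z_1,z_2)$ with $z_1,z_2\ge0$ and $|z|\ge C_0r$,
\[
\Cov(O_r,\varepsilon_z)\gtrsim r^{3/4}|z|^{-2}\;.
\]
\end{prop}

We first treat $r=1$, and then show that a suitable linear combination of $O_r$ and $O_1$ is negligible. The second part is a lattice version of the familiar argument that a null vector of a reflection positive theory decouples from all observables.

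\begin{lemma}\label{lem:one}
For $z\ne0$ we have $\Cov(O_1,\varepsilon_z)\gtrsim|z|^{-2}$.
\end{lemma}

\begin{proof}
We work first in a large free box. Let $e_0$ and $e$ be the edges with $\sigma_{e_0}=\varepsilon_0$ and $\sigma_e=\varepsilon_z$, and let $I=1_{0\lr v}$. The FKG inequality holds conditionally on $\omega_{e_0}$, and every function of $\omega_{e_0}$ is affine. Hence
\[
\Cov(I,\omega_e)\ge\Cov\big(\E[I\mid\omega_{e_0}],\E[\omega_e\mid\omega_{e_0}]\big)=\frac{\Cov(I,\omega_{e_0})\Cov(\omega_{e_0},\omega_e)}{\Var(\omega_{e_0})}\;.
\]
By \eqref{eq:ES}, we have $\Cov(I,\omega_e)=\frac p2\Cov(O_1,\varepsilon_z)$, and similarly for $e_0$. Also $\Cov(\omega_{e_0},\omega_e)=\frac{p^2}4\Cov(\varepsilon_0,\varepsilon_z)$. Using $\Var(\omega_{e_0})\le1/4$ and letting the box grow, we get
\[
\Cov(O_1,\varepsilon_z)\ge p^2\Cov(O_1,\varepsilon_0)\Cov(\varepsilon_0,\varepsilon_z)\;.
\]
The product $O_1\varepsilon_0$ is the spin product along a vertical edge, so $\Cov(O_1,\varepsilon_0)=(1-2/\pi)\langle\varepsilon_0\rangle>0$. The claim follows from \eqref{eq:energy}.
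\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:response}]
Let $m=\lfloor(z_1+z_2)/4\rfloor$. If $C_0\ge16$, then $m\asymp|z|$ and $r\le m/2$. Let $\theta(x_1,x_2)=(2m-x_2,2m-x_1)$ be the reflection in the line $\mathcal L=\{x_1+x_2=2m\}$. We also write $\theta$ for its action on functions of the spins. Define the centered variables
\[
W_r=\frac1r\Big(\frac{O_r}{d_r}-1\Big)\;,\qquad U=W_r-W_1\;.
\]

\emph{Step 1: $\langle U\cdot\theta U\rangle\lesssim r/m^3$.} Let $s,s'\in\{1,r\}$. Then $O_s=\prod_{j\in J}\eta_j$ and $\theta O_{s'}=\prod_{l\in J'}\eta_l$, where
\[
J=\{0,\dots,s-1\}\;,\qquad J'=\{2m-s',\dots,2m-1\}\;.
\]
For $j\in J$ and $l\in J'$ we have $m\le2m-2r\le l-j\le2m$. Applying \eqref{eq:cauchy} to $J$, $J'$ and $J\cup J'$ gives
\[
\frac{\langle O_s\cdot\theta O_{s'}\rangle}{d_sd_{s'}}=\prod_{j\in J,\,l\in J'}\Big(1-\frac1{4(l-j)^2}\Big)^{-1}=\exp\Big(\frac{ss'}{16m^2}\big(1+O(r/m)\big)\Big)\;.
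\]
Since $ss'/m^2\le r/m$, we deduce that
\[
\langle W_s\cdot\theta W_{s'}\rangle=\frac1{16m^2}+O(r/m^3)\;.
\]
The leading term does not depend on $s$ or $s'$, so it cancels when we expand $\langle U\cdot\theta U\rangle$.

\emph{Step 2: $|\Cov(U,\varepsilon_z)|\lesssim r^{1/2}m^{-5/2}$.} Let $g$ and $h$ be local functions of the spins in $\{x_1+x_2\le2m\}$. No edge joins the two open sides of $\mathcal L$. In a $\theta$-symmetric box, the Markov property therefore gives
\[
\langle g\cdot\theta h\rangle=\big\langle\E[g\mid\sigma|_{\mathcal L}]\,\E[h\mid\sigma|_{\mathcal L}]\big\rangle\;.
\]
By the Cauchy--Schwarz inequality and a passage to the limit, we get $\langle g\cdot\theta h\rangle^2\le\langle g\cdot\theta g\rangle\langle h\cdot\theta h\rangle$ in $\Z^2$. We take $g=U$ and $h=\theta\varepsilon_z-\langle\varepsilon_z\rangle$. Since $z_1+z_2\ge4m$, the edge of $\varepsilon_z$ is at distance at least $2m$ from its mirror image. Hence $\langle h\cdot\theta h\rangle\lesssim m^{-2}$ by \eqref{eq:energy}, and the claim follows from Step 1.

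\emph{Step 3: Conclusion.} By Lemma \ref{lem:one} and Step 2, there are universal constants $c,C>0$ with
\[
\Cov(W_r,\varepsilon_z)\ge|z|^{-2}\big(c-C(r/|z|)^{1/2}\big)\;.
\]
This is at least $c|z|^{-2}/2$ if $C_0$ is large enough. It remains to multiply by $rd_r$, which is of order $r^{3/4}$ by \eqref{eq:dr}.
\end{proof}

The remaining covariances are non-negative by Griffiths' inequality. Summing over the points $z$ in the quadrant with $C_0\sqrt R\le|z|\le R$, we obtain the form in which the proposition will be used.

\begin{cor}\label{cor:response}
For all sufficiently large $R$, all $r\le\sqrt R$ and all $x\in\Z^2$,
\[
\sum_{z\in\Lambda_R(x)}\Cov_{\Z^2}(O_{x,r},\varepsilon_z)\gtrsim r^{3/4}\log R\;.
\]
\end{cor}

\section{Combining the dynamic with the static estimates}\label{sec:combine}

\subsection{Relaxation and autocorrelation times}

\begin{proof}[Proof of Theorem \ref{thm:main}]
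Since $\tint(H)\ge1/2$, we may assume that $L$ is large. The torus contains a copy of $\Lambda_M$ around each of its vertices, where $M=\lfloor L/2\rfloor-1$. Let
\[
n=\lfloor M/4\rfloor\;,\qquad R=\lfloor M^{1/100}\rfloor\;,\qquad K=\lfloor\log_4R\rfloor\;,\qquad f=f_{n,K}\;.
\]
Proposition \ref{prop:dirichlet} gives $\cE(f)\lesssim L^2\log L$. For $r\le2^K\le\sqrt R$ and any $x$, Griffiths' inequality, Lemma \ref{lem:local} and Corollary \ref{cor:response} give
\[
\Cov(O_{x,r},H)\ge\sum_{z\in\Lambda_R(x)}\Cov_{\Z^2}(O_{x,r},\varepsilon_z)-O(R^2M^{-1/8})\gtrsim r^{3/4}\log L\;.
\]
Summing over $x\in\Lambda_n$ and over the $K$ scales, we get $\Cov(f,H)\gtrsim L^2(\log L)^2$. By \eqref{eq:variational} and \eqref{eq:heat},
\[
\tint(H)\gtrsim\frac{L^4(\log L)^4}{L^2\log L\cdot L^2\log L}=(\log L)^2\;.\qedhere
\]
\end{proof}

For the other two theorems we need a slow observable with small support.

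\begin{prop}\label{prop:slow}
Let $M$ be sufficiently large. Suppose that $G$ contains $\Lambda_M$ and that $|\beta-\beta_c|\le M^{-3}$. Then there is a function $u$ of the spins in $\Lambda_M$ such that
\[
\langle u\rangle=0\;,\qquad\langle u^2\rangle=1\;,\qquad\|u\|_\infty\le M\;,\qquad\cE(u)\lesssim(\log M)^{-2}\;.
\]
\end{prop}

\begin{proof}
Let $n=\lfloor M^{1/100}\rfloor$, $K=\lfloor\log_4n\rfloor$, $f=f_{n,K}$ and $h=\sum_{z\in\Lambda_{2n}}\varepsilon_z$. Corollary \ref{cor:response} with $R=n$, Griffiths' inequality and \eqref{eq:energy} give
\[
\Cov_{\Z^2}(f,h)\gtrsim n^2(\log n)^2\;,\qquad\Var_{\Z^2}(h)\lesssim n^2\log n\;.
\]
By Proposition \ref{prop:dirichlet}, we have $\cE(f)\lesssim n^2\log n$ for the pair $(G,\beta_c)$.

Both $f$ and $h$ are combinations of products of two spins in $\Lambda_{M/2}$, with positive coefficients of total sum $O(n^2)$. By Lemma \ref{lem:local}, passing to $(G,\beta)$ changes each of the three quantities above by $O(n^4M^{-1/8})=O(1)$. So all three bounds hold for $(G,\beta)$, and in particular
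\[
\Var(f)\ge\frac{\Cov(f,h)^2}{\Var(h)}\gtrsim n^2(\log n)^3\;.
\]
The function $u=(f-\langle f\rangle)/\sqrt{\Var(f)}$ has the required properties, since $\|f\|_\infty\lesssim n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Since $\trel\ge1$, we may assume that $\xi$ is large. Proposition \ref{prop:slow} with $M=\lfloor\xi^{1/3}\rfloor$ gives $\trel\ge1/\cE(u)\gtrsim(\log\xi)^2$.
\end{proof}

\subsection{Mixing times}

We now work on $\T_L$. Let $u$ be the function from Proposition \ref{prop:slow}, for a value of $M$ chosen below, and let $u_1,\dots,u_N$ be its translates by $N$ consecutive multiples of $(\lfloor L/N\rfloor,0)$. By \eqref{eq:jensen}, there is a universal $c_1\in(0,1)$ such that for large $M$,
\begin{equation}\label{eq:memory}
\langle u_i\cdot P^tu_i\rangle\ge M^{-1/2}\quad\text{for all }t\le c_1(\log M)^3\;.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mixing} (a)]
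Take $M=N=\lfloor L^{1/100}\rfloor$. For large $L$, the supports of the $u_i$ are at distance at least $L^{0.98}$ from each other. By \eqref{eq:newman} and \eqref{eq:two-point}, for $i\ne j$,
\[
|\langle u_iu_j\rangle|\lesssim M^6L^{-0.24}=o(1/N)\;.
\]
The Gram matrix of the $u_i$ thus has norm at most $2$, so $\sum_i\langle u_i\psi\rangle^2\le2$ for every unit vector $\psi\in L^2(\mu)$. Let $(\psi_k)$ be an orthonormal eigenbasis of $P$ with $\psi_0=1$. If $2t\le c_1(\log M)^3$, then
\begin{align*}
\sum_\sigma\mu(\sigma)\,\|P^t(\sigma,\cdot)/\mu-1\|^2_{L^2(\mu)}=\sum_{k\ge1}\lambda_k^{2t}
&\ge\frac12\sum_{k\ge1}\lambda_k^{2t}\sum_i\langle u_i\psi_k\rangle^2\\
&=\frac12\sum_i\langle u_i\cdot P^{2t}u_i\rangle\ge\frac{\sqrt M}2
\end{align*}
by \eqref{eq:memory}. For large $L$ this exceeds $1$, so $t_2>t$.
\end{proof}

For total variation, we also need the different translates to evolve almost independently. This is where we use that $\beta<\beta_c$.

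\begin{proof}[Proof of Theorem \ref{thm:mixing} (b)]
Let $b=\min\{a,1-a\}/100$ and
\[
M=\lfloor L^b\rfloor\;,\quad N=\lfloor L^{(1-a)/2}\rfloor\;,\quad\ell=\lceil L^a(\log L)^2\rceil\;,\quad t=\lfloor c_1(\log M)^3\rfloor\;.
\]
We have $\beta_c-\beta\le M^{-3}$, so Proposition \ref{prop:slow} applies. Note also that $M^6/N\to0$. Throughout, $L$ is large depending on $a$. By \eqref{eq:subcritical},
\begin{equation}\label{eq:far}
\phi(x\lr y)=\langle\sigma_x\sigma_y\rangle\le L^{-100}\quad\text{whenever }|x-y|>\ell\;.
\end{equation}
Let $(X_s)$ be the chain started from $X_0\sim\mu$. We will distinguish the law of $(X_0,X_t)$ from $\mu\otimes\mu$ using the statistic
\[
S(\sigma,\sigma')=\frac1N\sum_{i=1}^Nu_i(\sigma)u_i(\sigma')\;.
\]

\emph{Step 1: A local version of the chain.} Fix an ordering of the vertices. For each step, attach independent uniform variables to the edges and independent uniform signs to the vertices. We construct $(X_s)$ by using the former to open the edges, and by giving each cluster the sign attached to its first vertex.

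Define $(\widetilde X_s)$ from the same variables, with $\widetilde X_0=X_0$, but with one change: each vertex $x$ receives the sign attached to the first vertex that is connected to $x$ \emph{inside} $\Lambda_\ell(x)$. The two processes agree as long as all clusters formed by $(X_s)$ have diameter at most $\ell$. By stationarity, the percolation configuration at each step of $(X_s)$ has law $\phi$. Hence \eqref{eq:far} gives
\[
\mathbb P(\widetilde X_t\ne X_t)\le tL^4L^{-100}\le L^{-90}\;.
\]

\emph{Step 2: Concentration.} Let $Y_i=u_i(X_0)u_i(\widetilde X_t)$, so that $|Y_i|\le M^2$. This variable depends only on the initial spins and the auxiliary variables in a box $Q_i$ of radius $M+t\ell$. Since $L/N\ge L^{(1+a)/2}$, these boxes are at distance more than $\ell$ from each other. The $Y_i$ are therefore independent given $X_0$, and $\E[Y_i\mid X_0]$ is a function of the spins in $Q_i$. By \eqref{eq:newman} and \eqref{eq:far}, we have $|\Cov(Y_i,Y_j)|\le M^4L^{-96}$ for $i\ne j$. Together with \eqref{eq:memory} and Step 1, this shows that
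\[
\E\,S(X_0,\widetilde X_t)\ge M^{-1/2}-2M^2L^{-90}\ge\frac1M\;,\qquad\Var S(X_0,\widetilde X_t)\le\frac{2M^4}N\;.
\]
Chebyshev's inequality and Step 1 imply that $S(X_0,X_t)>1/(2M)$ with probability tending to $1$.

\emph{Step 3: Conclusion.} Under $\mu\otimes\mu$, the second moment of $S$ equals $N^{-2}\sum_{i,j}\langle u_iu_j\rangle^2$, which is at most $2/N$ by \eqref{eq:newman} and \eqref{eq:far}. So under this measure, $S>1/(2M)$ has probability tending to $0$. The total variation distance between the two laws, which equals
\[
\sum_\sigma\mu(\sigma)\,\|P^t(\sigma,\cdot)-\mu\|_{\mathrm{TV}}\;,
\]
therefore tends to $1$. It follows that $\tmix>t$ for large $L$.
\end{proof}

\appendix

\section{Spin correlations on a diagonal}\label{sec:app}

We derive \eqref{eq:cauchy} for the reader's convenience. The argument is classical: the relation between the diagonal transfer matrix and the quantum Ising chain is in \cite{SM72}, and the diagonalization is that of \cite{LSM61,Pfe70}.

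\emph{Step 1: The law of a diagonal.} Make the lattice periodic under translation by $Nv$. The transfer matrix between consecutive diagonals is
\[
\mathsf T(\sigma,\sigma')=\exp\Big(\beta_c\sum_{j\in\Z/N\Z}\sigma'_j(\sigma_j+\sigma_{j+1})\Big)\;.
\]
Let $X_j,Y_j,Z_j$ be the Pauli matrices, so that $X_j$ flips $\sigma_j$ and $Z_j$ multiplies by it, and let $\mathsf H=\sum_j(X_j+Z_jZ_{j+1})$. Since $e^{\pm2\beta_c}=\sqrt2\pm1$, for all signs $s,s',s''$ we have
\[
e^{-2\beta_cs(s'+s'')}=2-\sqrt2\,s(s'+s'')+s's''\;.
\]
It follows that $(\mathsf{HT})(\sigma,\sigma')$ and $(\mathsf{TH})(\sigma,\sigma')$ are both equal to
\[
\mathsf T(\sigma,\sigma')\sum_j\big(2+\sigma_j\sigma_{j+1}+\sigma'_j\sigma'_{j+1}-\sqrt2\,\sigma_j'(\sigma_j+\sigma_{j+1})\big)\;.
\]
By the Perron--Frobenius theorem, the symmetric matrix $\mathsf H$ has a unique positive unit eigenvector $\psi$, and it spans the top eigenspace. As $\mathsf T$ commutes with $\mathsf H$, the vector $\psi$ is also the left and right Perron vector of $\mathsf T$. On the infinite cylinder, the spins of a diagonal thus have law $\psi(\sigma)^2$. These laws converge locally to the one in $\Z^2$ as $N\to\infty$, by uniqueness of the critical Gibbs measure.

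\emph{Step 2: Fermions.} For $1\le j\le N$, define
\[
\gamma_{2j-1}=X_1\cdots X_{j-1}Z_j\;,\qquad\gamma_{2j}=X_1\cdots X_{j-1}Y_j\;,\qquad\gamma_{2N+1}=-\gamma_1\;.
\]
The operators $\gamma_1,\dots,\gamma_{2N}$ anticommute and square to $1$. They satisfy $i\gamma_{2j-1}\gamma_{2j}=X_j$ and, for $j<N$, $i\gamma_{2j}\gamma_{2j+1}=Z_jZ_{j+1}$. Moreover $i\gamma_{2N}\gamma_{2N+1}=\Pi Z_NZ_1$, where $\Pi=X_1\cdots X_N$.

The operator $\mathsf H'=i\sum_{m=1}^{2N}\gamma_m\gamma_{m+1}$ therefore agrees with $\mathsf H$ on the subspace $\Pi=1$, which contains $\psi$. In the basis diagonalizing the $X_j$, the two operators have the same diagonal, and the off-diagonal entries of $\mathsf H$ are the absolute values of those of $\mathsf H'$. So the top eigenvalue of $\mathsf H'$ is at most that of $\mathsf H$, and $\psi$ is a top eigenvector of $\mathsf H'$.

Write $\gamma_m=N^{-1/2}\sum_ke^{ikm}c_k$, where $k$ ranges over the odd multiples of $\pi/(2N)$ in $(-\pi,\pi)$. Then $c_{-k}=c_k^*$, the $c_k$ with $k>0$ satisfy the canonical anticommutation relations, and
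\[
\mathsf H'=-4\sum_{0<k<\pi}\sin k\,\big(c_k^*c_k-\tfrac12\big)\;.
\]
Hence $\psi$ is the vacuum, that is, $c_k\psi=0$ for $k>0$. Expectations in $\psi$ obey Wick's rule, and
\[
(\psi,\gamma_m\gamma_{m'}\psi)=\frac1N\sum_{0<k<\pi}e^{ik(m-m')}\longrightarrow\frac1\pi\int_0^\pi e^{ik(m-m')}\,dk\quad\text{as }N\to\infty\;.
\]
The limit is $2i/(\pi(m-m'))$ if $m-m'$ is odd, and $0$ if $m-m'$ is even and non-zero.

\emph{Step 3: The determinant.} By translation invariance we may assume that $S$ consists of positive integers. Multiplication by $\eta_j$ is the operator $i\gamma_{2j}\gamma_{2j+1}$. In the limit only contractions between indices of opposite parity survive, so Wick's rule gives
\[
\Big\langle\prod_{j\in S}\eta_j\Big\rangle_{\Z^2}=\det\Big(\frac1{\pi(l-j+1/2)}\Big)_{j,l\in S}\;.
\]
In Cauchy's formula for this determinant, each $j\in S$ contributes a factor $2/\pi$ and each pair $j<l$ contributes a factor $(l-j)^2/((l-j)^2-1/4)$. This is \eqref{eq:cauchy}.

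\begin{thebibliography}{99}

\bibitem{BC91} C.~F. Baillie and P.~D. Coddington. Comparison of cluster algorithms for two-dimensional Potts models. \emph{Phys. Rev. B} 43, 1991.

\bibitem{BCP22} A.~Blanca, P.~Caputo, D.~Parisi, A.~Sinclair and E.~Vigoda. Entropy decay in the Swendsen--Wang dynamics on $\Z^d$. \emph{Ann. Appl. Probab.} 32, 2022.

\bibitem{CDH16} D.~Chelkak, H.~Duminil-Copin and C.~Hongler. Crossing probabilities in topological rectangles for the critical planar FK-Ising model. \emph{Electron. J. Probab.} 21, 2016.

\bibitem{DGM07} Y.~Deng, T.~M. Garoni, J.~Machta, G.~Ossola, M.~Polin and A.~D. Sokal. Dynamic critical behavior of the Chayes--Machta--Swendsen--Wang algorithm. arXiv:0705.2751, 2007.

\bibitem{DZW06} J.~Du, B.~Zheng and J.-S. Wang. Dynamic critical exponents of Swendsen--Wang and Wolff algorithms by nonequilibrium relaxation. arXiv:cond-mat/0603038, 2006.

\bibitem{DGP14} H.~Duminil-Copin, C.~Garban and G.~Pete. The near-critical planar FK-Ising model. \emph{Comm. Math. Phys.} 326, 2014.

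\bibitem{DHN11} H.~Duminil-Copin, C.~Hongler and P.~Nolin. Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model. \emph{Comm. Pure Appl. Math.} 64, 2011.

\bibitem{DM22} H.~Duminil-Copin and I.~Manolescu. Planar random-cluster model: scaling relations. \emph{Forum Math. Pi} 10, 2022. arXiv:2011.15090.

\bibitem{ES88} R.~G. Edwards and A.~D. Sokal. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D} 38, 1988.

\bibitem{FGZ26} W.~Feng, H.~Guo and Y.~Zhang. An $\widetilde O(n^2)$-time sampler for zero-field ferromagnetic Ising models. arXiv:2609.26197, 2026.

\bibitem{FF69} A.~E. Ferdinand and M.~E. Fisher. Bounded and inhomogeneous Ising models. I. Specific-heat anomaly of a finite lattice. \emph{Phys. Rev.} 185, 1969.

\bibitem{GK25} C.~Garban and A.~Kupiainen. Energy field of critical Ising model and examples of singular fields in QFT. arXiv:2502.02554, 2025.

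\bibitem{Gri06} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{GJ18} H.~Guo and M.~Jerrum. Random cluster dynamics for the Ising model is rapidly mixing. \emph{Ann. Appl. Probab.} 28, 2018.

\bibitem{Hec67} R.~Hecht. Correlation functions for the two-dimensional Ising model. \emph{Phys. Rev.} 158, 1967.

\bibitem{HB90} D.~W. Heermann and A.~N. Burkitt. System size dependence of the autocorrelation time for the Swendsen--Wang Ising model. \emph{Physica A} 162, 1990.

\bibitem{HS13} C.~Hongler and S.~Smirnov. The energy density in the planar Ising model. \emph{Acta Math.} 211, 2013.

\bibitem{Kad69} L.~P. Kadanoff. Operator algebra and the determination of critical indices. \emph{Phys. Rev. Lett.} 23, 1969.

\bibitem{KL} L.~K\"ohler-Schindler and M.~Lehmkuehler. The fuzzy Potts model in the plane: Scaling limits and arm exponents. arXiv:2209.12529, 2022.

\bibitem{LS89} X.-J. Li and A.~D. Sokal. Rigorous lower bound on the dynamic critical exponents of the Swendsen--Wang algorithm. \emph{Phys. Rev. Lett.} 63, 1989.

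\bibitem{Lie80} E.~H. Lieb. A refinement of Simon's correlation inequality. \emph{Comm. Math. Phys.} 77, 1980.

\bibitem{LSM61} E.~Lieb, T.~Schultz and D.~Mattis. Two soluble models of an antiferromagnetic chain. \emph{Ann. Physics} 16, 1961.

\bibitem{LS12} E.~Lubetzky and A.~Sly. Critical Ising on the square lattice mixes in polynomial time. \emph{Comm. Math. Phys.} 313, 2012.

\bibitem{MW73} B.~M. McCoy and T.~T. Wu. \emph{The Two-Dimensional Ising Model}. Harvard University Press, 1973.

\bibitem{MM77} A.~Messager and S.~Miracle-Sol\'e. Correlation functions and boundary conditions in the Ising ferromagnet. \emph{J. Stat. Phys.} 17, 1977.

\bibitem{New80} C.~M. Newman. Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.} 74, 1980.

\bibitem{Pfe70} P.~Pfeuty. The one-dimensional Ising model with a transverse field. \emph{Ann. Physics} 57, 1970.

\bibitem{Sal01} J.~Salas. Dynamic critical behavior of cluster algorithms for 2D Ashkin--Teller and Potts models. \emph{Markov Process. Related Fields} 7, 2001. arXiv:cond-mat/0004329.

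\bibitem{SM72} M.~J. Stephen and L.~Mittag. A new representation of the solution of the Ising model. \emph{J. Math. Phys.} 13, 1972.

\bibitem{SW87} R.~H. Swendsen and J.-S. Wang. Nonuniversal critical dynamics in Monte Carlo simulations. \emph{Phys. Rev. Lett.} 58, 1987.

\bibitem{Ull12} M.~Ullrich. Rapid mixing of Swendsen--Wang dynamics in two dimensions. arXiv:1212.4908, 2012.

\bibitem{Wu18} H.~Wu. Polychromatic arm exponents for the critical planar FK-Ising model. \emph{J. Stat. Phys.} 170, 2018. arXiv:1604.06639.

\end{thebibliography}

\end{document}
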